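\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\bar{\gamma}}

\begin{document}

\title{Short time kernel asymptotics for fractional rough differential equations
without Malliavin calculus
\footnote{{\bf Mathematics Subject Classification}: 60L20, 60F10, 60G22.
{\bf Keywords}: rough path theory, fractional Brownian motion, Laplace method,
short time asymptotic expansion}}
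\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Inahama's off-diagonal asymptotic expansion for the density
of a rough differential equation driven by fractional Brownian motion with Hurst
parameter $1/3<H\le 1/2$. The assumptions and the conclusion are unchanged. In
particular, ellipticity is required at the starting point only. We do not use
Malliavin calculus, not even to obtain a continuous density. Its place is taken by two
changes of variables in $\R^n$, after which the expansion is Taylor's formula for a
smooth function of two real variables.
\end{abstract}

\section{Introduction}

Consider the equation
\[
dy_t=\sum_{i=1}^d V_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a\in\R^n .
\]
When $w$ is Brownian motion and the equation is read in the Stratonovich sense, the
density of $y_t$ is a heat kernel. Probabilistic proofs of its short time off-diagonal
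asymptotics go back to Molchanov \cite{mol}, Bismut \cite{bi}, Watanabe \cite{wa} and
Ben Arous \cite{ba}.

When $w$ is fractional Brownian motion (fBm) with Hurst parameter $H$, Inahama obtained
a full expansion for $H>1/2$ in \cite{inaY}. In \cite{ina} he treated $1/3<H\le1/2$,
where the equation is a rough differential equation (RDE). Inahama and Naganuma
\cite{in} extended the latter result to $H>1/4$ and to H\"ormander's condition. All
three proofs rest on Watanabe's distribution theory. In the rough case this requires
Malliavin smoothness of the solution, uniform bounds for the inverse Malliavin
covariance, moment estimates for the Taylor remainders of the Lyons-It\^o map, smooth
cut-offs built from Besov norms, and a Hilbert-Schmidt analysis of the second order term.

Our purpose is to prove the main theorem of \cite{ina} without any of these. We use the
inverse function theorem in $\R^n$ twice. First we shift $w$ by paths which move only
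during a short initial time interval, where the equation is elliptic. This shows that
the density is continuous and that paths far from the energy minimizer contribute
little to it. Then, near the minimizer, we solve the constraint $y_t=a'$ for $n$
Gaussian coordinates. The density becomes the ordinary expectation of a smooth function
of $t^H$ and $t^{1-2H}$, times the expected prefactor.

Several ideas are borrowed. Splitting off $n$ Gaussian coordinates at the minimizer is
Bismut's idea \cite{bi}. As in \cite{ina}, we localize on rough path space by large
deviations and control the cubic remainder by a Fernique-type theorem. We deduce
exponential integrability of the quadratic term from large deviations as in Friz and
Klose \cite[Proposition 3.2]{fk}; see also Friz, Gassiat and Pigato \cite{fgp}. Finite
dimensional shifts and a uniform inverse function theorem were used to study positivity
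of densities in \cite{bl,aks}, and averaging over a family of shifts is in the spirit of
the superstructure method of \cite{dls}. What we add is the upper bound of Proposition
\ref{pr.density}, which replaces integration by parts in the localization, and the
observation that these tools suffice for the whole expansion.

The paper is arranged as follows. Section \ref{sec.result} states the theorem. Section
\ref{sec.map} lists all the facts we quote from rough path theory and proves the
inversion lemma. No result of \cite{ina} or \cite{in} is among them, nor is any result
about densities. Section \ref{sec.density} contains the first change of variables.
Section \ref{sec.pf} contains the second one and completes the proof.

\section{Setting and main result}\label{sec.result}

\subsection{Setting}

Let $w=(w_t)_{0\le t\le1}$ be a $d$-dimensional fBm with $1/3<H\le1/2$, let $\bw$ be its
canonical rough path lift, and let $\cH$ be its Cameron-Martin space. Let
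$V_0,\dots,V_d:\R^n\to\R^n$ be $C_b^\infty$, that is, smooth and bounded together with
all derivatives. Put $\sigma=[V_1,\dots,V_d]$ and $b=V_0$. We study the RDE
\begin{equation}\label{rde}
dy_t=\sigma(y_t)\,d\bw_t+b(y_t)\,dt,\qquad y_0=a .
\end{equation}

\subsection{Assumptions}

For $\gamma\in\cH$ let $\phi(\gamma)$ solve the Young equation
$d\phi_t=\sigma(\phi_t)\,d\gamma_t$ with $\phi_0=a$. For $a'\in\R^n$ put
$K_a^{a'}=\{\gamma\in\cH\mid\phi_1(\gamma)=a'\}$. The assumptions are those of \cite{ina}.

\medskip\noindent
{\bf (A1):} The matrix $\sigma(a)$ has rank $n$.

\medskip\noindent
{\bf (A2):} The set $K_a^{a'}$ has exactly one element $\bg$ of least $\cH$-norm.

\medskip\noindent
{\bf (A3):} Every smooth curve $f$ in $K_a^{a'}$ with $f(0)=\bg$ and $f'(0)\ne0$ satisfies
$\frac{d^2}{d\tau^2}\big|_{\tau=0}\|f(\tau)\|_\cH^2>0$.

\medskip
Under {\bf (A1)} the law of $y_t$, $0<t\le1$, has a continuous density, which we denote
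by $p(t,a,\cdot)$. This is known \cite{hp,chlt}, and it is proved again in Proposition
\ref{pr.density}.

\subsection{Index set}

With $\N=\{0,1,2,\dots\}$, put
\[
\Lambda=\{\,j+k(H^{-1}-2)\mid j,k\in\N\,\}=\{0=\lambda_0<\lambda_1<\lambda_2<\cdots\}.
\]
This is the set $\Lambda_4$ of \cite{ina}. Indeed, $\Lambda_4$ is the additive semigroup
generated by the numbers $\kappa-1$ $(\kappa\ne0)$ and $\kappa-2$ $(\kappa\ne0,1)$, where
$\kappa=n_1+n_2/H$ with $n_1,n_2\in\N$. These generators lie in $\Lambda$, because
$\kappa=(n_1+2n_2)+n_2(H^{-1}-2)$, and they include $1$ and $H^{-1}-2$.

\subsection{Statement of the main result}

\begin{tm}[Inahama \cite{ina}]\label{tm.main}
Let $a\ne a'$ and assume {\bf (A1)}--{\bf (A3)}. There are real constants
$\alpha_{\lambda_j}$, with $\alpha_0>0$, such that as $t\searrow0$
\[
p(t,a,a')\sim\exp\Bigl(-\frac{\|\bg\|_\cH^2}{2t^{2H}}\Bigr)\frac1{t^{nH}}
\bigl\{\alpha_0+\alpha_{\lambda_1}t^{\lambda_1H}+\alpha_{\lambda_2}t^{\lambda_2H}+\cdots\bigr\}.
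\]
\end{tm}

The proof also shows that $\alpha_\lambda=0$ unless $\lambda\in2\N+(H^{-1}-2)\N$; see
Remark \ref{re.parity}.

\section{Local inversion of Lyons-It\^o map}\label{sec.map}

\subsection{Notations and quoted facts}

Fix $\beta\in(1/3,H)$ and define $q\in(1,2)$ by $1/q=\beta+1/2$, so that $\beta+1/q>1$.
Let $\Omega$ be the space of geometric $\beta$-H\"older rough paths $\bx=(\bx^1,\bx^2)$
in $\R^d$ over $[0,1]$. Lifts of smooth paths are dense in it. We write
\[
x_t=\bx^1_{0,t},\qquad c\bx=(c\bx^1,c^2\bx^2),\qquad
\|\bx\|=\|\bx^1\|_{\beta\text{-hld}}+\|\bx^2\|_{2\beta\text{-hld}}^{1/2},
\]
so that $\|c\bx\|=|c|\,\|\bx\|$. For $0<s\le1$ define $\bx^{(s)}\in\Omega$ by
$\bx^{(s)}_{t,t'}=\bx_{st,st'}$. Then $\|\bx^{(s)}\|\le s^\beta\|\bx\|$.

The Lebesgue measure of $B\subset\R^n$ is $|B|$, and $B(z,r)$ is an open ball. Finite
dimensional subspaces of $\cH$ carry the Euclidean structure of $\cH$. The positive
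constants $c,C$ may change from line to line. We use the following standard facts.

\begin{description}
\item[(F1)] {\it Young translation} (\cite{fv06}, \cite[Section 9.4]{fvbk}).
For $h\in\cH$ we have $\|h\|_{q\text{-var};[s,t]}\le C\|h\|_\cH(t-s)^\beta$. The Young
translation $(\bx,h)\mapsto\bx+h$ is a continuous action of $\cH$ on $\Omega$, with
$c(\bx+h)=c\bx+ch$ and $\|\bx+h\|\le C(\|\bx\|+\|h\|_\cH)$. We identify $h$ with its lift
$\mathbf 0+h\in\Omega$.

\item[(F2)] {\it Lipschitz paths.} A Lipschitz path $h$ with $h_0=0$ belongs to $\cH$,
and $\|h\|_\cH\le C\|\dot h\|_{L^2}$. Indeed, by \cite{du} the Riemann-Liouville integral
of order $H+1/2$ is an isomorphism from $L^2$ onto $\cH$. The preimage of $h$ is the
integral of order $1/2-H$ of $\dot h$, and this operation is bounded on $L^2$.

\item[(F3)] {\it The lift} (\cite[Chapter 15, in particular Lemma 15.58]{fvbk}).
We have $\bw=\mathcal L(w)$ for a measurable $\Omega$-valued map $\mathcal L$. Almost
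surely, $\mathcal L(w+h)=\mathcal L(w)+h$ for all $h\in\cH$. The lift is self-similar:
$\bw^{(s)}$ and $s^H\bw$ have the same law (see also \cite{inaL}).

\item[(F4)] {\it Large deviations and Fernique's theorem} (\cite{fv07,fo}).
Put $I(h)=\|h\|_\cH^2/2$ on $\cH$ and $I=\infty$ on $\Omega\setminus\cH$. The sets
$\{I\le c\}$ are compact, so $I$ attains its infimum on every nonempty closed set. For
closed $A\subset\Omega$,
\[
\limsup_{\ve\searrow0}\ve^2\log\PP(\ve\bw\in A)\le-\inf_AI .
\]
Moreover, $\E[\exp(c\|\bw\|^2)]<\infty$ for some $c>0$.

\item[(F5)] {\it Flows} (\cite[Theorem 10.26 and Proposition 11.11]{fvbk}).
The solution of an RDE with $C_b^\infty$ vector fields depends continuously on the
initial point and on the driving geometric $1/\beta$-rough path. The solutions form a
flow of smooth diffeomorphisms. The derivatives of order $k\ge1$ of these maps and of
their inverses are bounded by a constant. It depends only on $k$, $\beta$, the vector
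fields, and a bound for the $1/\beta$-variation of the driver on the time interval
in question.

\item[(F6)] {\it The Cass-Litterer-Lyons estimate} (\cite[Section 6]{cll}).
Let $N(\bx)\ge1$ be the least number of intervals in a partition of $[0,1]$ such that
the homogeneous $1/\beta$-variation norm of $\bx$ is at most $1$ on each interval. Then
$\E[\exp(cN(\bw))]<\infty$ for every $c>0$.
\end{description}

For $\bx\in\Omega$ and $\theta\in\R$, let $\Phi(\bx,\theta)$ be the value at time $1$ of
the solution of
\begin{equation}\label{rde2}
dy_t=\sigma(y_t)\,d\bx_t+\theta\,b(y_t)\,dt,\qquad y_0=a .
\end{equation}
The map $\Phi$ is continuous and $\Phi(\gamma,0)=\phi_1(\gamma)$ for $\gamma\in\cH$. The
solution of \eqref{rde} at time $t$ is $\Phi(\bw^{(t)},t)$. By (F3) it has the same law as
\begin{equation}\label{scaled}
y^\ve:=\Phi(\ve\bw,\ve^{1/H}),\qquad\ve=t^H .
\end{equation}

\subsection{Smoothness and inversion in finitely many directions}

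\begin{lm}\label{lm.smooth}
Let $\cE\subset\cH$ be a finite dimensional subspace. For each $\bx\in\Omega$ the map
$(\ve,\theta,h)\mapsto\Phi(\ve\bx+h,\theta)$ is smooth on $\R^2\times\cE$. Each of its
partial derivatives is continuous in $(\bx,\ve,\theta,h)$ and bounded on bounded sets.
\end{lm}

\begin{proof}
Write $h=\sum_{i=1}^mc_ie_i$ in a basis of $\cE$. The equation defining
$\Phi(\ve\bx+h,\theta)$ can be written as
\[
dy=\ve\sigma(y)\,d\bx+\sum_ic_i\sigma(y)\,de_i+\theta b(y)\,dt,\qquad
d\ve=d\theta=dc_i=0 .
\]
This is clear for smooth $x$ and follows by continuity in general. It is an RDE for
$(y,\ve,\theta,c_1,\dots,c_m)$, driven by the Young pairing of $\bx$ with
$(e_1,\dots,e_m,t)$, in which the parameters are initial values. Multiply its vector
fields by a cut-off function of the parameters which equals $1$ on a large ball. They
become $C_b^\infty$, and (F5) gives the smoothness and the bounds.

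Continuity of the derivatives follows by induction on their order. Indeed, by the bounds
for higher derivatives, each one is a limit of continuous difference quotients,
uniformly on bounded sets.
\end{proof}

\begin{lm}\label{lm.inv}
Let $\gamma\in\cH$, let $\cE\subset\cH$ be an $n$-dimensional subspace, and put
\[
F_{\bx,\theta}(u)=\Phi(\bx+\gamma+u,\theta)\qquad(u\in\cE).
\]
Suppose that $T=DF_{\mathbf0,0}(0)$ is invertible. Then there are $\rho,\eta_0\in(0,1]$
such that the following holds whenever $\|\bx\|,|\theta|<\eta_0$. The map
$F_{\bx,\theta}$ is a diffeomorphism from $\{\|u\|_\cH<\rho\}$ onto an open set
containing $B(\phi_1(\gamma),\eta_0)$, and $|(DF_{\bx,\theta})^{-1}|\le2|T^{-1}|$ on its
domain. For $z\in B(\phi_1(\gamma),\eta_0)$, the point $F_{\bx,\theta}^{-1}(z)$ is
continuous in $(\bx,\theta,z)$.
\end{lm}

\begin{proof}
Write $\bx=\ve\bx'$ with $\ve=\|\bx\|$ and $\|\bx'\|\le1$, and apply Lemma
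\ref{lm.smooth} to $\cE+\R\gamma$. For $\|\bx\|,|\theta|,\|u\|_\cH\le1$ we get
\begin{align*}
|F_{\bx,\theta}(0)-\phi_1(\gamma)|&\le C(\|\bx\|+|\theta|),\\
|DF_{\bx,\theta}(u)-T|&\le C(\|\bx\|+|\theta|+\|u\|_\cH).
\end{align*}
Choose $\rho$ so that $|T^{-1}DF_{\bx,\theta}(u)-\mathrm{Id}|\le1/2$ when
$\|\bx\|,|\theta|,\|u\|_\cH\le\rho$. This gives injectivity on the ball of radius $\rho$
and the bound for $(DF_{\bx,\theta})^{-1}$. Next choose $\eta_0\le\rho$ so that
$\|T^{-1}(F_{\bx,\theta}(0)-z)\|_\cH<\rho/2$ when $\|\bx\|$, $|\theta|$ and
$|z-\phi_1(\gamma)|$ are less than $\eta_0$. Then
$u\mapsto u-T^{-1}(F_{\bx,\theta}(u)-z)$ is a $1/2$-contraction from the closed ball of
radius $\rho$ into the open one. Its fixed point is $F_{\bx,\theta}^{-1}(z)$, and it
depends continuously on the parameters.
\end{proof}

\section{Density of solution of RDE driven by fBm}\label{sec.density}

In this section only {\bf (A1)} is assumed. Let $R:\R^n\to\R^d$ be a linear right inverse
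of $\sigma(a)$. For $0<s\le1$ define a linear map $\ell_s:\R^n\to\cH$ by
\[
(\ell_sv)_t=\min(t/s,1)\,Rv .
\]
By (F2), $\|\ell_sv\|_\cH\le Cs^{-1/2}|v|$.

\begin{lm}\label{lm.shift}
There are constants $c_0\in(0,1]$ and $C_0\ge1$ with the following property. Let
$\bx\in\Omega$, $\theta\in[0,1]$ and $s>0$ satisfy $s^\beta(1+\|\bx\|)\le c_0$. Then
$Y(v)=\Phi(\bx+\ell_sv,\theta)$ is a diffeomorphism from $B(0,c_0)$ onto an open set, and
$|\det DY|^{-1}\le C_0^{N(\bx)}$ on $B(0,c_0)$.
\end{lm}

\begin{proof}
Let $\Psi$ be the flow map of \eqref{rde2} from time $s$ to time $1$. Since $\ell_sv$ is
constant after time $s$,
\[
Y(v)=\Psi\bigl(\Phi(\bx^{(s)}+\ell_1v,\,s\theta)\bigr),
\]
and $\Psi$ does not depend on $v$.

The point $\Phi(\ell_1v,0)$ is obtained by solving $\dot y=\sigma(y)Rv$, so it equals
$a+v+O(|v|^2)$. Hence Lemma \ref{lm.inv} applies with $\gamma=0$ and $\cE=\ell_1\R^n$. We
have $\|\bx^{(s)}\|\le c_0$ and $s\theta\le c_0$. So, if $c_0$ is small, the inner map is
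a diffeomorphism on $B(0,c_0)$ whose inverse has derivative bounded by a constant.

By (F5), $\Psi$ is a composition of at most $N(\bx)$ diffeomorphisms of $\R^n$ whose
inverses also have derivatives bounded by a constant. The lemma follows.
\end{proof}

The next proposition says that an unlikely set of driving paths contributes little to
the density at every point.

\begin{pr}\label{pr.density}
For $0<\ve\le1$ the law of $y^\ve$ has a continuous density. Moreover, there is a random
variable $M$, not depending on $\ve$ and with moments of all orders, such that
\begin{equation}\label{key}
\PP(\ve\bw\in A,\ y^\ve\in B)\le\ve^{-n}\,|B|\;\E\bigl[M\,\mathbf 1_{A'}(\ve\bw)\bigr]
\end{equation}
for all Borel sets $B\subset\R^n$ and $A,A'\subset\Omega$ satisfying
$A'\supset\{\bx+h\mid\bx\in A,\ \|h\|_\cH\le\ve\}$.
\end{pr}

\begin{proof}
{\it Step 1: averaging over shifts.}
Fix an even continuous probability density $\psi$ on $\R^n$ with compact support in
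$B(0,1)$. For a linear map $\ell:\R^n\to\cH$ of norm at most $1$, put
\[
\Theta(w)=\int\exp\Bigl(\la\ell v,w\ra-\frac12\|\ell v\|_\cH^2\Bigr)\psi(v)\,dv .
\]
Here $\la\ell v,w\ra$ is the Wiener integral, in its usual version which is linear in $v$
and satisfies $\la\ell v,w+h\ra=\la\ell v,w\ra+\la\ell v,h\ra_\cH$ for $h\in\cH$. Thus
$\Theta(w+h)$ is continuous in $h$. Since $\psi$ is even and $\cosh\ge1$, we have
$\Theta\ge e^{-1/2}$. The Cameron-Martin formula gives, for measurable $f\ge0$,
\begin{equation}\label{average}
\E[f(w)]=\E\int\frac{f(w+\ell v)}{\Theta(w+\ell v)}\,\psi(v)\,dv .
\end{equation}

{\it Step 2: choosing the shift according to the size of the path.}
The continuous functions $\chi_k(\bx)=\max\bigl(0,\,1-\bigl|1+\|\bx\|-k\bigr|\bigr)$,
$k=1,2,\dots$, add up to $1$. If $\chi_k(\bx)\ne0$, then $k/2\le1+\|\bx\|\le2k$. So by
(F1) there is $C_1\ge1$ such that, if $\chi_k(\bx+h)\neq0$ for some $h$ with
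$\|h\|_\cH\le1$, then $\bx$ belongs to
\[
\Omega_k:=\{\bx\mid k/C_1\le1+\|\bx\|\le C_1k\}.
\]
Put
\[
s_k=\Bigl(\frac{c_0}{C_1k}\Bigr)^{1/\beta},\qquad r_k=c_1s_k^{1/2},\qquad h_k=r_k\ell_{s_k},
\]
where $c_1\in(0,c_0]$ is so small that every $h_k:\R^n\to\cH$ has norm at most $1$. Let
$\Theta_k$ be the function of Step 1 for $\ell=h_k$.

Suppose that $\bw\in\Omega_k$. We apply Lemma \ref{lm.shift} to $\ve\bw$ and note that
$N(\ve\bw)\le N(\bw)$. It follows that $Y_k(v):=\Phi(\ve\bw+\ve h_kv,\ve^{1/H})$ is a
diffeomorphism from $B(0,1)$ onto an open set, with
\[
|\det DY_k|^{-1}\le(\ve r_k)^{-n}C_0^{N(\bw)} .
\]

{\it Step 3: change of variables.}
Use \eqref{average} with $\ell=h_k$ and
$f=\chi_k(\bw)\mathbf 1_A(\ve\bw)\mathbf 1_B(y^\ve)$. By (F3), shifting $w$ translates
$\bw$, so the integrand vanishes unless $\bw\in\Omega_k$. Substituting $z=Y_k(v)$ and
summing over $k$, we obtain
\[
\PP(\ve\bw\in A,\ y^\ve\in B)=\int_B\E\Bigl[\sum_{k\ge1}Z_k(z)\Bigr]dz .
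\]
Here
\[
Z_k(z)=\frac{\psi(v)\,\chi_k(\bw+h_kv)\,\mathbf 1_A(\ve\bw+\ve h_kv)}
{\Theta_k(w+h_kv)\,|\det DY_k(v)|}
\]
if $\bw\in\Omega_k$ and $z=Y_k(v)$ with $|v|<1$, and $Z_k(z)=0$ otherwise. If
$Z_k(z)\ne0$, then $\ve\bw\in A'$ and $k\le C_1(1+\|\bw\|)$. Therefore
$\sum_kZ_k(z)\le\ve^{-n}M\,\mathbf 1_{A'}(\ve\bw)$, where
\[
M=e^{1/2}\|\psi\|_\infty\,C_0^{N(\bw)}\sum_{1\le k\le C_1(1+\|\bw\|)}r_k^{-n}.
\]
The last sum is bounded by a polynomial in $\|\bw\|$. By (F4) and (F6), $M$ has moments
of all orders. This proves \eqref{key}.

Finally take $A=\Omega$. Each $Z_k$ is then continuous on $\R^n$, because $\psi$ has
compact support in $B(0,1)$. For each $w$ only finitely many $Z_k$ are nonzero, and their
sum is at most $\ve^{-n}M$. By dominated convergence the density $\E[\sum_kZ_k(z)]$ is
continuous.
\end{proof}

\section{Off-diagonal short time asymptotics}\label{sec.pf}

From now on we assume {\bf (A1)}--{\bf (A3)}.

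\subsection{Localization around energy minimizing path}

\begin{lm}\label{lm.local}
Let $U\subset\Omega$ be an open set containing $\bg$. There are $c,r>0$ such that, for
all sufficiently small $\ve$ and all Borel sets $B\subset B(a',r)$,
\[
\PP(\ve\bw\notin U,\ y^\ve\in B)\le|B|\exp\Bigl(-\frac{I(\bg)+c}{\ve^2}\Bigr).
\]
\end{lm}

\begin{proof}
For $0<r\le1$ consider the closed sets
\begin{align*}
A_r&=\{\bx\notin U\mid|\Phi(\bx,\theta)-a'|\le r\text{ for some }\theta\in[0,r]\},\\
A_r'&=\text{the closure of }\{\bx+h\mid\bx\in A_r,\ \|h\|_\cH\le r\}.
\end{align*}
They decrease as $r\searrow0$. Let $\bx\in\bigcap_rA_r'$. By continuity of translation,
$\bx$ is a limit of points $\bx_j\in A_{1/j}$. Hence $\bx\notin U$ and $\Phi(\bx,0)=a'$,
so $I(\bx)>I(\bg)$ by {\bf (A2)}. It follows that the compact set $\{I\le I(\bg)\}$ is
disjoint from some $A_r'$. For this $r$ we have $\inf_{A_r'}I>I(\bg)$ by (F4).

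For $\ve\le r$, the event in the lemma is contained in $\{\ve\bw\in A_r,\ y^\ve\in B\}$.
By \eqref{key} and H\"older's inequality with conjugate exponents $\kappa,\kappa'$, its
probability is at most
\[
\ve^{-n}\,|B|\;\|M\|_{L^{\kappa'}}\,\PP(\ve\bw\in A_r')^{1/\kappa}.
\]
Take $\kappa>1$ close to $1$ and apply (F4).
\end{proof}

\subsection{Solving the constraint}

Let $J_t$ be the Jacobian matrix of $\phi_t(\bg)$ with respect to the initial point. For
$\bx\in\Omega$ we have
\[
L\bx:=\frac{d}{d\ve}\Big|_{\ve=0}\Phi(\ve\bx+\bg,0)
=J_1\int_0^1J_t^{-1}\sigma(\phi_t(\bg))\,dx_t .
\]
The integrand has finite $q$-variation, so this is a Young integral. For smooth $x$ the
identity is the variation of constants formula. It extends to $\Omega$ because both
sides are continuous, the left one by Lemma \ref{lm.smooth}. In particular, $L\bx$ is a
bounded linear function of the $\beta$-H\"older path $x$.

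Lemma \ref{lm.shift}, with $\bx=\bg$ and $\theta=0$, shows that $L\ell_s$ is invertible
for small $s$. So $L$ maps $\cH$ onto $\R^n$, and the orthogonal complement $\cE$ of
$\cH\cap\ker L$ in $\cH$ has dimension $n$. Put
\[
\Pi=(L|_\cE)^{-1}L:\Omega\to\cE,\qquad\bx^\perp=\bx-\Pi\bx .
\]
The map $\bx\mapsto\bx^\perp$ is continuous and commutes with dilations. It satisfies
$\Pi(\bx^\perp)=0$ and $\|\bx^\perp\|\le C\|\bx\|$.

On $\cH$, the map $\Pi$ is the orthogonal projection onto $\cE$. Since it is bounded and
linear in $x$, we get $\Pi\bw=\sum_i\la e_i,w\ra e_i$ a.s.\ for an orthonormal basis
$(e_i)$ of $\cE$. Thus $\Pi\bw$ is a standard Gaussian vector in $\cE$, independent of
$w-\Pi\bw$. By (F3), $\bw^\perp=\mathcal L(w-\Pi\bw)$ a.s. Therefore
\begin{equation}\label{indep}
\Pi\bw\ \text{ and }\ \bw^\perp\ \text{ are independent.}
\end{equation}

We now apply Lemma \ref{lm.inv} to $\bg$ and $\cE$, for which $T=L|_\cE$, and keep its
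notation $F_{\bx,\theta},\rho,\eta_0$. For $\|\bx\|,|\theta|<\eta_0$ define
\begin{align*}
u(\bx,\theta)&=F_{\bx,\theta}^{-1}(a'),\\
S(\bx,\theta)&=I(\bg+u(\bx,\theta))-I(\bg),\\
\Delta(\bx,\theta)&=|\det DF_{\bx,\theta}(u(\bx,\theta))|^{-1}.
\end{align*}
For $f\in\{u,S,\Delta\}$ and any $\bx\in\Omega$, write
$f_\bx(\ve,\theta)=f(\ve\bx,\theta)$. By the implicit function theorem this is a smooth
function of two real variables. We claim that
\begin{equation}\label{bounds}
|\partial_1^j\partial_2^kf_\bx(\ve,\theta)|\le C_{j,k}\|\bx\|^j
\qquad\bigl(j,k\in\N,\ \ \|\ve\bx\|<\eta_0,\ \ |\theta|<\eta_0\bigr).
\end{equation}
To see this, differentiate the identity
\begin{equation}\label{constraint}
\Phi\bigl(\ve\bx+\bg+u_\bx(\ve,\theta),\theta\bigr)=a' .
\end{equation}
Each derivative of $u_\bx$ is then a polynomial in the entries of $(DF)^{-1}$ and in the
derivatives from Lemma \ref{lm.smooth}. Hence the derivatives of $u_\bx$, $S_\bx$ and
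$\Delta_\bx$ are continuous in $\bx$, and \eqref{bounds} holds for $\|\bx\|=1$. The
general case follows from $f_{c\bx}(\ve,\theta)=f_\bx(c\ve,\theta)$.

Clearly $u_\bx(0,0)=0$, and \eqref{constraint} gives $\partial_1u_\bx(0,0)=-\Pi\bx$.
Consequently
\begin{equation}\label{vanish}
\partial_1u_\bx(0,0)=0\quad\text{and}\quad S_\bx(0,0)=\partial_1S_\bx(0,0)=0
\qquad\text{if }\Pi\bx=0 .
\end{equation}
Finally put $Q(\bx)=\frac12\partial_1^2S_\bx(0,0)$. This function is continuous on
$\Omega$, and $Q(c\bx)=c^2Q(\bx)$.

\subsection{Integrability lemma}

\begin{lm}\label{lm.integ}
We have $\bg\in\cE$, and $\E[\exp(-\kappa Q(\bw^\perp))]<\infty$ for some $\kappa>1$.
\end{lm}

\begin{proof}
Let $h\in\cH\setminus\{0\}$ be orthogonal to $\cE$. By \eqref{constraint} and
\eqref{vanish},
\[
f(\tau)=\bg+\tau h+u_h(\tau,0)
\]
is a smooth curve in $K_a^{a'}$ with $f(0)=\bg$ and $f'(0)=h$. Minimality of $\bg$ gives
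$\la\bg,h\ra_\cH=0$. Hence $\bg\in\cE$. By orthogonality we now have
$I(f(\tau))=I(\bg)+\tau^2I(h)+S_h(\tau,0)$, so {\bf (A3)} yields
\begin{equation}\label{hess}
I(h)+Q(h)>0 .
\end{equation}

Consider the closed set $A=\{\bx\mid-Q(\bx^\perp)\ge1\}$. If $h\in A\cap\cH$, then
$h^\perp\ne0$, and \eqref{hess} gives $I(h)\ge I(h^\perp)>-Q(h^\perp)\ge1$. The infimum
of $I$ on $A$ is attained or infinite, so there is $\kappa_1$ with
$1<\kappa_1<\inf_AI$. By homogeneity and (F4),
\[
\PP\bigl(-Q(\bw^\perp)\ge\ve^{-2}\bigr)=\PP(\ve\bw\in A)\le e^{-\kappa_1/\ve^2}
\]
for all small $\ve$. Any $\kappa\in(1,\kappa_1)$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{tm.main}}

{\it Step 1: a smooth integrand.}
Let $0<\eta\le\eta_0$ and $\Pi\bx=0$. On the rectangle
\[
\mathcal R_\bx=\{(\ve,\delta)\mid0\le\ve<\eta,\ \ \ve\|\bx\|<\eta,\ \ 0\le\delta\le1\}
\]
define the smooth functions
\begin{align*}
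G_\bx(\ve,\delta)&=\int_0^1\bigl\{(1-\tau)\,\partial_1^2S_\bx(\tau\ve,0)
+\delta\,\partial_2S_\bx(\ve,\tau\ve^2\delta)\bigr\}\,d\tau,\\
g_\bx(\ve,\delta)&=\Delta_\bx(\ve,\ve^2\delta)\exp(-G_\bx(\ve,\delta)).
\end{align*}
By \eqref{vanish} and Taylor's formula,
\begin{equation}\label{GS}
G_\bx(\ve,\delta)=\ve^{-2}S(\ve\bx,\ve^2\delta)\qquad(\ve>0).
\end{equation}
By \eqref{bounds}, every derivative of $G_\bx$ and of $\Delta_\bx(\ve,\ve^2\delta)$ is
bounded on $\mathcal R_\bx$ by a polynomial in $\|\bx\|$. Also
\[
|G_\bx(\ve,\delta)-Q(\bx)|\le C_2(1+\ve\|\bx\|^3)\le C_2(1+\eta\|\bx\|^2),
\]
where $C_2$ does not depend on $\eta$. So for all $j,k\in\N$ there is a constant
$K_{j,k}$ such that
\begin{equation}\label{dominate}
\sup_{\mathcal R_\bx}|\partial_1^j\partial_2^kg_\bx|
\le K_{j,k}(1+\|\bx\|)^{K_{j,k}}\exp\bigl(-Q(\bx)+C_2\eta\|\bx\|^2\bigr).
\end{equation}
By Lemma \ref{lm.integ}, Fernique's theorem and H\"older's inequality, we can fix $\eta$
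so small that
\begin{equation}\label{finite}
\E\Bigl[(1+\|\bw^\perp\|)^m\exp\bigl(-Q(\bw^\perp)+C_2\eta\|\bw^\perp\|^2\bigr)\Bigr]<\infty
\qquad\text{for all }m\in\N .
\end{equation}

\medskip\noindent
{\it Step 2: the density as an expectation.}
Since $\bg\in\cE$, the open set
\[
U=\{\bx\mid\|\bx^\perp\|<\eta,\ \ \|\Pi\bx-\bg\|_\cH<\rho\}
\]
contains $\bg$. Let $\ve=t^H<\eta$ and write $\ve\bw=\ve\bw^\perp+\bg+\xi$, where
$\xi=\ve\Pi\bw-\bg$. By \eqref{indep}, $\xi$ is independent of $\bw^\perp$. Its density
at $u\in\cE$ is $(2\pi\ve^2)^{-n/2}\exp(-I(\bg+u)/\ve^2)$.

The event $\{\ve\bw\in U\}$ equals $\{\ve\|\bw^\perp\|<\eta,\ \|\xi\|_\cH<\rho\}$. On it
we have $y^\ve=F(\xi)$ with $F=F_{\ve\bw^\perp,\,\ve^{1/H}}$. Condition on $\bw^\perp$
and substitute $z=F(u)$, as Lemma \ref{lm.inv} allows. We find that on $B(a',\eta_0)$ the
measure $\PP(\ve\bw\in U,\ y^\ve\in dz)$ has the density
\[
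p_U(z)=\frac1{(2\pi\ve^2)^{n/2}}\,
\E\biggl[\frac{\exp\bigl(-I(\bg+F^{-1}(z))/\ve^2\bigr)}{|\det DF(F^{-1}(z))|}\,
\mathbf 1_{\{\ve\|\bw^\perp\|<\eta\}}\biggr].
\]
It is continuous in $z$ by bounded convergence.

By \eqref{scaled} and Proposition \ref{pr.density}, the function $p(t,a,\cdot)-p_U$ is
therefore a continuous density of $\PP(\ve\bw\notin U,\ y^\ve\in dz)$ near $a'$. Letting
$B$ shrink to $a'$ in Lemma \ref{lm.local}, we get for small $\ve$
\[
0\le p(t,a,a')-p_U(a')\le e^{-(I(\bg)+c)/\ve^2}.
\]
Put $\delta=\ve^{1/H-2}$, so that $\ve^{1/H}=\ve^2\delta$. In view of \eqref{GS} we have
proved
\begin{equation}\label{repr}
p(t,a,a')=\frac{e^{-I(\bg)/\ve^2}}{(2\pi\ve^2)^{n/2}}
\Bigl\{\E\bigl[g_{\bw^\perp}(\ve,\delta)\,\mathbf 1_{\{\ve\|\bw^\perp\|<\eta\}}\bigr]
+O(e^{-c/\ve^2})\Bigr\}.
\end{equation}

\medskip\noindent
{\it Step 3: Taylor's formula.}
Let $\delta_0=0$ if $H<1/2$ and $\delta_0=1$ if $H=1/2$, so that $\delta\to\delta_0$ as
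$\ve\searrow0$. By \eqref{dominate} and \eqref{finite}, the constants
\[
c_{j,k}=\frac1{j!\,k!}\,\E\bigl[\partial_1^j\partial_2^kg_{\bw^\perp}(0,\delta_0)\bigr]
\]
are finite. Fix $m\ge1$. On $\{\ve\|\bw^\perp\|<\eta\}$ the segment from $(0,\delta_0)$
to $(\ve,\delta)$ lies in $\mathcal R_{\bw^\perp}$. We apply Taylor's formula along it and
bound the remainder of order $m$ by \eqref{dominate} and \eqref{finite}. Removing the
indicator from the polynomial terms costs $O(\ve^m)$, by the same two bounds and the
inequality $\mathbf 1_{\{\ve\|\bw^\perp\|\ge\eta\}}\le(\ve\|\bw^\perp\|/\eta)^m$. Hence
the expectation in \eqref{repr} equals
\[
\sum_{j+k<m}c_{j,k}\,\ve^j(\delta-\delta_0)^k+O\bigl((\ve+|\delta-\delta_0|)^m\bigr).
\]
If $H<1/2$, then $\ve^j(\delta-\delta_0)^k=\ve^{j+k(1/H-2)}$. If $H=1/2$, then
$\delta=\delta_0$ and only the terms with $k=0$ remain. Since $m$ is arbitrary, in both
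cases we have an asymptotic expansion in the powers $\ve^\lambda=t^{\lambda H}$,
$\lambda\in\Lambda$. Its leading coefficient is $\alpha_0=(2\pi)^{-n/2}c_{0,0}$, which is
positive because $g_{\bw^\perp}(0,\delta_0)>0$. This proves Theorem \ref{tm.main}. \qed

\begin{re}\label{re.parity}
The formulas defining $g_\bx$ also make sense for small negative $\ve$, and
$g_{(-1)\bx}(\ve,\delta)=g_\bx(-\ve,\delta)$. Since $(-1)\bw^\perp$ and $\bw^\perp$ have
the same law, $c_{j,k}=0$ for odd $j$. So the series in Theorem \ref{tm.main} is a power
series in $t^{2H}$ and $t^{1-2H}$. For $H=1/2$ this is the classical cancellation of the
odd terms \cite{wa}.
\end{re}

\end{document}
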